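\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,titlesec,hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}
\renewcommand{\thesubsubsection}{(\thesubsection.\arabic{subsubsection})}
\setlist[enumerate]{label=\upshape{(\alph*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
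\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HKn}{\mathrm{K3}^{[n]}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\sto}{\stackrel{\sim}{\to}}

\title{\large\textbf{A Simpler Proof of the Crystalline Torelli Theorem\\ for Supersingular Varieties of $\HKn$-type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Z.~Yang extended Ogus' crystalline Torelli theorem to supersingular varieties of $\HKn$-type in characteristic $p>n+1$. We give a simpler proof under the same hypotheses. It needs neither integral models of spinor Shimura varieties nor moduli spaces of $\HKn$-type varieties, because Kuga--Satake families are reduced modulo $p$ only over small $p$-adic discs. The maximality of the Picard rank is proved along the way. We also replace the hypothesis on \'etale parallel transport by a congruence modulo $2n-2$.
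\end{abstract}

\tableofcontents

\section{Introduction}

A smooth projective variety over an algebraically closed field of characteristic zero is \textit{irreducible symplectic} if it is simply connected and its $2$-forms are the multiples of one symplectic form. Basic examples are the Hilbert schemes $\Sigma^{[n]}$ of $n$ points on a K3 surface $\Sigma$. Over $\IC$, such varieties obey Verbitsky's Torelli theorem. In characteristic $p$, Ogus \cite{Ogus2} proved a Torelli theorem for supersingular K3 surfaces, with crystalline cohomology in place of the Hodge structure, and Yang \cite{Yang} extended it to all $n$. The goal of this paper is to simplify the proof of Yang's theorem.

Fix $n\ge 1$ and an algebraically closed field $k$ of characteristic $p>n+1$, and put $W=W(k)$. We use the definitions of \cite{Yang}.

\begin{defn}\label{def}
\begin{enumerate}
\item Over an algebraically closed field of characteristic zero, the varieties of $\HKn$-type are the members of those smooth projective families of irreducible symplectic varieties, over a connected variety, which have a member birational to some $\Sigma^{[n]}$.
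\item A variety $X$ over $k$ is of $\HKn$-type if it lifts, together with some primitive polarization, to a smooth projective scheme over a finite extension of $W$ whose geometric generic fiber is of $\HKn$-type and has the Hodge numbers of $X$. It is supersingular if $\rH^2_\cris(X/W)$ has only the slope $1$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Thm~4]{Yang}}]\label{main}
Let $X,X'$ be supersingular varieties of $\HKn$-type over $k$. Let $\psi:\NS(X)\sto\NS(X')$ preserve top intersection numbers and take at least one ample class to an ample class. Then $\psi=f^*$ for an isomorphism $f:X'\sto X$ if and only if, through the Chern class maps,
\begin{enumerate}[label=\upshape{(\roman*)}]
\item $\psi$ extends to an isomorphism of $W$-modules $\psi_\cris:\rH^2_\cris(X/W)\sto\rH^2_\cris(X'/W)$, and
\item $\psi$ extends to a primitively polarizable \'etale parallel transport operator $\psi_\et:\rH^2_\et(X,\widehat{\IZ}^p)\sto\rH^2_\et(X',\widehat{\IZ}^p)$.
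\end{enumerate}
If $n-1$ is $0$, $1$ or a prime power, condition \textup{(ii)} can be omitted.
\end{thm}

Here is the meaning of (ii). A \textbf{$\HKn$-space} is a smooth proper algebraic space $\sX\to S$ which is a scheme \'etale locally on $S$ and has geometric fibers of $\HKn$-type. A primitive polarization on it is a section $\bxi$ of the relative Picard functor which is ample and indivisible on each geometric fiber. Condition (ii) asks for such a pair $(\sX,\bxi)$ over a connected $W$-scheme $S$, and identifications of $X,X'$ with the fibers at two $k$-points, under which $\psi_\et$ is transport along an \'etale path.

Our proof uses very little of (ii). Put $N=2n-2$ if $n\ge2$ and $N=1$ if $n=1$. We attach to every supersingular $X$ a canonical subset $\Theta_X=\{\pm\theta\}$ of $\NS(X)/N$, show that (ii) forces $\psi(\Theta_X)=\Theta_{X'}$, and prove:

\begin{thm}\label{refined}
In the setting of Theorem~\ref{main}, $\psi$ is induced by an isomorphism if and only if it satisfies \textup{(i)} and $\psi(\Theta_X)=\Theta_{X'}$.
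\end{thm}

For $n=1$, Bragg and Lieblich \cite{BL} have another proof of Ogus' theorem. For $n\ge2$ the only earlier proof we know is Yang's. It includes the statement that a supersingular $X$ has maximal Picard rank, obtained by the method of Madapusi Pera \cite{MP1}. Fu, Huang and Li \cite{FHL} have recently extended that statement to other deformation types, again by a period map to an integral Shimura variety. We prove it directly in \ref{rank}.

\paragraph{Sketch of Main Ideas}
The outer frame is Yang's. One lifts $X$ and $X'$ so that $\psi_\cris$ matches the Hodge filtrations, uses Kuga--Satake varieties to see that $\psi$ comes from an integral Hodge isometry, applies the theorems of Verbitsky and Markman, and specializes. In \cite{Yang} this rests on integral canonical models and an \'etale period morphism to them, the Tate theorem for special endomorphisms, the description of mod $p$ isogeny classes, deformation theory over arbitrarily ramified bases, and a bounded moduli stack. We replace these inputs by four arguments.

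(1) Let $A$ be a Kuga--Satake variety with supersingular reduction. Its $2$-power Hecke orbit is finite modulo every power of $p$, so every sequence in the orbit has a $p$-adically convergent subsequence. Along such a subsequence, the lattice of special endomorphisms of the reduction is eventually constant. But if this lattice were neither zero nor of full rank, a unipotent element would make its discriminant unbounded. Adding a constant vector to the Hodge structure ensures that the lattice is nonzero, so it has full rank \ref{full}.

(2) We choose a lifting of $X$ whose period is orthogonal to a primitive class $v_0\ne0$ with $Fv_0=pv_0$. By (1), $v_0$ is a $p$-adic limit of special endomorphisms. Those close to $v_0$ lift at nearby points of the family, where they become divisor classes, and they span everything \ref{KS}. So we never extend the Kuga--Satake family over a whole deformation space.

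(3) The isogeny between the reductions of the two Kuga--Satake varieties comes from the Skolem--Noether theorem \ref{hodge}. We compare liftings of $X$ and $X'$ over $W$ itself, so integrality at $p$ is a short matrix computation \ref{integral}.

(4) By Markman's theorem, the obstruction to being a parallel transport operator is a pair of classes modulo $N$. This pair specializes unambiguously to characteristic $p$ because polarized deformation rings are domains \ref{domain}, and it is locally constant in families \ref{transport}.

Argument (1) is a variant of Tate's way of producing endomorphisms from a finiteness statement, which Kisin \cite{Kisin2} and Madapusi Pera \cite{MP1} adapted to Shimura varieties. Growing discriminants are played against finiteness in \cite{LMS}, and the finiteness of supersingular Hecke orbits over $k$ appears in \cite{Chai}. Lifting endomorphisms in order to apply the Lefschetz $(1,1)$ theorem is an idea from \cite{Charles} and \cite{MP1}. What we add in (1) and (2) is the use of $p$-adic approximation, which makes integral models unnecessary. We do rely on general comparison theorems of $p$-adic Hodge theory. They are stated in \ref{padic} and \S3.1.

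\paragraph{Organization of Paper}
In \S2 we study deformations of $\HKn$-type varieties and carry out (4). In \S3 we treat Kuga--Satake varieties and construct the rational Hodge isometry. The theorems are proved in \S4. No result of \cite{Yang} is assumed.

\paragraph{Notations and Conventions}
\begin{itemize}
\item We put $K_0=W[1/p]$ and write $\sigma$ for its Frobenius. The letter $K$ denotes a finite extension of $K_0$ in a fixed algebraic closure $\bar K$. As $k$ is algebraically closed and $p$ is odd, $K$ has exactly one quadratic extension. We trivialize $\widehat{\IZ}^p(1)$ over $W$.
\item Line bundles are written additively and denoted by the same letters as their Chern classes.
\item For $X$ of $\HKn$-type over $k$, we put $H=\rH^2_\cris(X/W)$ and $T=H^{F=p}$. The rank of $H$ is $b$, which is $22$ or $23$. Objects attached to $X'$ carry a prime.
\end{itemize}

\section{General Properties of $\HKn$-type Varieties}

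\subsection{Beauville--Bogomolov Forms}
This subsection follows \cite[\S2.1]{Yang}. We include the proofs.

\subsubsection{}\label{fujiki}
A complex manifold $Z$ of $\HKn$-type is a hyperk\"ahler deformation of some $\Sigma^{[n]}$. By Huybrechts' theorem on birational hyperk\"ahler manifolds \cite[\S3]{Markman}, complex varieties as in Definition~\ref{def}(a) are such manifolds. The odd cohomology of $Z$ vanishes. The lattice $\rH^2(Z,\IZ(1))$ carries an even form $q$, positive on ample classes, with cyclic discriminant group of order $N$, such that
\begin{equation}\label{eq:fujiki}
\alpha_1\cdots\alpha_{2n}=\sum\ \prod_{\{i,j\}}q(\alpha_i,\alpha_j).
\end{equation}
The sum runs over the $\lambda_n$ partitions of $\{1,\dots,2n\}$ into pairs. Suppose a form $q$ in characteristic zero satisfies (\ref{eq:fujiki}), and $\xi^{2n}\ne0$. Then $\xi^\perp$ is the primitive part $\{\alpha:\alpha\xi^{2n-1}=0\}$, and
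\[
\xi^{2n}=\lambda_nq(\xi,\xi)^n,\qquad \alpha\beta\xi^{2n-2}=\lambda_{n-1}q(\xi,\xi)^{n-1}q(\alpha,\beta)\quad(\alpha,\beta\in\xi^\perp).
\]
Hence the top intersection form determines $q$ up to a scalar, which is fixed by the value $q(\xi,\xi)$.

\subsubsection{}\label{padic}
Let $Y$ be smooth and proper over $\sO_K$, with special fiber $Y_k$. We use the following general results.
\begin{enumerate}
\item There is a natural isomorphism $\rH^i_\dR(Y_K)\cong\rH^i_\cris(Y_k/W)\otimes K$. A line bundle on $Y_k$ whose class lies in $\Fil^1$ has a positive multiple which extends to $Y$. Here $Y$ may be a formal scheme. A homomorphism between the special fibers of two abelian schemes over $\sO_K$ which respects the Hodge filtrations has a positive multiple which lifts \cite[\S2, Thm~3.8, Thm~3.15]{BO2}.
\item The representation $\rH^i_\et(Y_{\bar K},\IQ_p)$ is crystalline, and $D_\cris$ takes it to $\rH^i_\cris(Y_k/W)[1/p]$. This identification is functorial. It is compatible with cup products, Chern classes of line bundles, extension of $K$ and, through (a), the de Rham comparison isomorphism (\cite[Thm~14.6(i)]{BMS}, \cite[\S11]{IIK}).
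\item Let $E(u)$ be the Eisenstein polynomial of a uniformizer of $K$, and extend $\sigma$ to $W[\![u]\!]$ by $\varphi(u)=u^p$. There is a fully faithful tensor functor from Galois stable lattices in crystalline representations to finite free $W[\![u]\!]$-modules $\fM$ with an isomorphism $\varphi^*\fM[1/E]\cong\fM[1/E]$. The module $\varphi^*(\fM/u\fM)$ is naturally a lattice in $D_\cris$, compatibly with Frobenius \cite[Thm~1.2.1]{Kisin1}. Suppose $Y_k$ has torsion-free crystalline cohomology. Then the lattice attached to $\rH^2_\et(Y_{\bar K},\IZ_p)$ is $\rH^2_\cris(Y_k/W)$ \cite[Thm~14.6(iii)]{BMS}, and $E^2\fM\subseteq\varphi^*\fM\subseteq\fM$ because the Hodge filtration jumps in $[0,2]$.
\end{enumerate}

Now let $X$ be of $\HKn$-type over $k$. Since $h^{i,j}(X)=0$ for $i+j$ odd, its crystalline cohomology is torsion-free. For the same reason, every deformation of $X$ has degenerate Hodge spectral sequence and free Hodge cohomology, compatible with base change. By Mazur's theorem \cite[Thm~8.26]{BO1}, the Hodge filtration on $H/p=\rH^2_\dR(X)$ is
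\begin{equation}\label{eq:mazur}
\Fil^i=\text{the image of }F^{-1}(p^iH).
\end{equation}
In particular each $c\in T$ has a class $[c]\in\Fil^1/\Fil^2=\rH^1(X,\Omega^1_X)$.

\begin{proposition}\label{basic}
\begin{enumerate}
\item $H$ carries a perfect symmetric form $q$ satisfying \textup{(\ref{eq:fujiki})} and $q(Fx,Fy)=p^2\sigma q(x,y)$. On $H/p$ we have $\Fil^1=(\Fil^2)^\perp$.
\item $\rH^0(X,\Omega_X^2)$ is spanned by a nowhere degenerate form.
\item $\mathrm{Pic}(X)=\NS(X)$ is torsion-free, as is $\rH^2_\et(X,\IZ_\ell)$ for $\ell\ne p$. The maps $\NS(X)/\ell\to\rH^2_\et(X,\mu_\ell)$ and $\NS(X)/p\to H/p$ are injective.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y/\sO_K$ be as in Definition~\ref{def}(b).

(a) The form $q$ on $\rH^2_\et(Y_{\bar K},\IZ_p(1))$ is Galois invariant by \ref{fujiki}, and perfect because $p\nmid N$. Transfer it to $H$ by \ref{padic}(b),(c). If $Fx\in p^2H$ and $Fy\in pH$, then $p\mid q(x,y)$. So $\Fil^1=(\Fil^2)^\perp$ by (\ref{eq:mazur}) and a dimension count.

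(b) Let $\omega$ span $\Fil^2$, and pick $\rho\in H/p$ with $q(\omega,\rho)=1$. As $q(\omega,\omega)=0$, (\ref{eq:fujiki}) gives $\omega^n\rho^n=n!\neq0$. So $\omega^n$ is a nonzero section of the canonical bundle. That bundle is trivial on $Y_K$, hence on $Y$ and on $X$, so $\omega^n$ vanishes nowhere.

(c) We have $\mathrm{Pic}=\NS$ because $h^{0,1}=0$. Injectivity modulo $\ell$ follows from the Kummer sequence. Injectivity modulo $p$ follows from the degeneration of the Hodge spectral sequence \cite[Cor.~1.4]{Ogus1}. As $H$ is torsion-free, the torsion of $\NS(X)$ is then $p$-divisible, hence of order prime to $p$. The statements on $\ell$-torsion follow from $\rH^1_\et(X,\mu_\ell)=\rH^1_\et(Y_{\bar K},\mu_\ell)=0$.
\end{proof}

\subsection{Local Deformation Theory}
Everything we need can be read off from the Taylor series of the symplectic form.

\subsubsection{}\label{taylor}
By \ref{basic}(b), the tangent bundle of $X$ is isomorphic to $\Omega^1_X$, so it has no $\rH^0$ or $\rH^2$. Thus $X$ has a universal formal deformation over $R=W[\![t_1,\dots,t_d]\!]$, where $d=b-2$. As $h^{0,1}=0$ and $h^{0,2}=1$, the locus to which a line bundle $\xi$ extends is cut out by one equation $f_\xi$ (see \cite[\S1]{Deligne3}). Put $R_\xi=R/(f_\xi)$.

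Let $\omega$ generate $\Fil^2$ in the second de Rham cohomology of the universal deformation, and let $\nabla_i$ be the Gauss--Manin derivatives. By Griffiths transversality and \ref{basic}(b), the sections $\omega,\nabla_1\omega,\dots,\nabla_d\omega$ form a basis of $\Fil^1$. For a multi-index $I$, put $\omega_I=(\nabla^I\omega)|_{t=0}\in H$. Then $\omega_I\to0$, because the connection is topologically quasi-nilpotent. Set
\[
\omega(t)=\sum_I\omega_I\,t^I/I!.
\]
Let $\Lambda$ be $W$, $W/p^m$, $W[\sqrt p]$ or a nonzero quotient of $k[t]/(t)^3$, where $(t)=(t_1,\dots,t_d)$. As $p$ is odd, the maximal ideal of $\Lambda$ has divided powers; in the last case we let those of order $\ge3$ vanish. A local homomorphism $R\to\Lambda$ therefore gives a deformation $X_\Lambda$ with $\rH^2_\dR(X_\Lambda/\Lambda)=H\otimes\Lambda$, compatibly with cup products and with \ref{padic}(a). By Taylor's formula for crystals, $\omega$ and $\nabla_i\omega$ become the values of $\omega(t)$ and $\partial_i\omega(t)$.

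Over $W$ we have $\omega^{2n}=0$. By (\ref{eq:fujiki}), $q(\omega(t),\omega(t))$ vanishes on $(pW)^d$, and so it vanishes identically. Differentiating gives
\begin{equation}\label{eq:diff}
q(\omega(t),\partial_i\omega(t))=0,\qquad q(\omega(t),\partial_i\partial_j\omega(t))=-q(\partial_i\omega(t),\partial_j\omega(t)).
\end{equation}
Hence $\Fil^1=(\Fil^2)^\perp$ for every $X_\Lambda$.

When $\Lambda$ is Artinian its divided powers are nilpotent. The image of $\xi\otimes1$ in $\rH^2(\sO_{X_\Lambda})$ is then, up to sign, the logarithm of the obstruction to extending $\xi$ (see \cite[Prop.~1.12]{Ogus1}). So for Artinian $\Lambda$, and in the limit for $\Lambda=W$,
\begin{equation}\label{eq:extend}
\xi\text{ extends to }X_\Lambda\iff q(\xi,\omega(t))=0\text{ in }\Lambda.
\end{equation}

The computation in the next proof is the one made for K3 surfaces in \cite[\S2]{Ogus1}.

\begin{proposition}\label{domain}
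Let $\xi,\zeta$ be primitive line bundles on $X$.
\begin{enumerate}
\item $R_\xi$ is a domain of characteristic zero.
\item If $[\zeta]\notin k[\xi]$, then $\Spec R/(f_\xi,f_\zeta)$ has a point of characteristic zero.
\end{enumerate}
\end{proposition}
\begin{proof}
By (\ref{eq:extend}), $f_\xi$ and $q(\xi,\omega(t))$ generate the same ideal of $k[t]/(t)^3$. If $[\xi]\ne0$, the initial form of $f_\xi\bmod p$ is therefore, up to a scalar, the linear form $q([\xi],-)$ on $\Fil^1/\Fil^2\cong k^d$. If $[\xi]=0$, then $\xi\bmod p$ spans $\Fil^2$ by \ref{basic}(c), and the initial form is a nondegenerate quadratic form by (\ref{eq:diff}). In both cases it is irreducible. So $f_\xi\bmod p$ is nonzero and irreducible, and $f_\xi$ is a prime element of the factorial ring $R$ which does not divide $p$. This proves (a).

In (b) the two initial forms are not proportional, so $p,f_\xi,f_\zeta$ is a regular sequence. Hence so is $f_\xi,f_\zeta,p$.
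\end{proof}

Let $H_1\subset H$ be the span of the $\partial_i\omega(0)$. The form $q$ is perfect on $H_1$, so $H=W\omega_0\oplus H_1\oplus W\rho$ for an isotropic $\rho\perp H_1$ with $q(\omega_0,\rho)=1$. Let $\pi$ be $p$ or $\sqrt p$. The isotropic rank one summands of $H\otimes W[\pi]$ which lift $\Fil^2$ are spanned by the vectors
\begin{equation}\label{eq:line}
\omega_0+\pi a-\tfrac12\pi^2q(a,a)\rho,\qquad a\in H_1\otimes W[\pi].
\end{equation}

\begin{lemma}\label{periods}
Every vector \textup{(\ref{eq:line})} spans $\Fil^2$ of a formal deformation of $X$ over $W[\pi]$.
\end{lemma}
\begin{proof}
We have $\omega(\pi z)=\omega_0+\pi\sum_{I\ne0}c_I\omega_Iz^I$ with $c_I=\pi^{|I|-1}/I!$. Let $s(I)$ be the sum of the base $p$ digits of the entries of $I$. Then
\[
\mathrm{ord}_p(c_I)\ge\frac{|I|-1}2-\frac{|I|-s(I)}{p-1}\ge\frac{s(I)-1}2.
\]
So $c_I$ is integral, and it is a unit only if $z^I$ has the form $z_i^{p^j}$. The coordinate $a$ of the line through $\omega(\pi z)$ is thus a restricted power series in $z$. Its reduction modulo $\pi$ is an additive polynomial map $k^d\to H_1/p$ with invertible derivative. Such a map is \'etale and surjective, and Hensel's lemma applies.
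\end{proof}

\begin{definition}
Let $\xi$ be a polarization on $X$. A \textit{lifting} of $(X,\xi)$ is a smooth projective $\sO_K$-scheme $Y$ with special fiber $X$, to which a positive multiple of $\xi$ extends. Its \textit{period} is the line $\Fil^2\rH^2_\dR(Y_K)\subset H\otimes K$. The lifting is \textit{special} if its period is orthogonal to some $v\in T$ which is not proportional to $\xi$.
\end{definition}

\begin{lemma}\label{special}
Let $X$ be supersingular and $\xi$ a primitive polarization.
\begin{enumerate}
\item $T$ has rank $b$, and the classes $[v]$, $v\in T$, span a space of dimension at least $10$.
\item $(X,\xi)$ has a special lifting. If $[\xi]\ne0$, it has one over $W$ to which $\xi$ itself extends.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (\ref{eq:mazur}) and \ref{basic}(a), $H$ is a supersingular K3 crystal. For such a crystal, $T$ has rank $b$ and $T^\vee/T$ is killed by $p$ \cite[Prop.~3.13]{Ogus1}. As $H$ is self-dual, $H/(T\otimes W)$ has length at most $b/2$. So the image of $T$ spans a subspace of $H/p$ of dimension at least $11$.

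(b) Choose $v\in T$ with $[v]\notin k[\xi]$. Write $c\in\{\xi,v\}$ as $c_0\omega_0+c_1+c_2\rho$ with $c_1\in H_1$. Then $p\mid c_2$, and $c_1$ reduces to $[c]$. The vector (\ref{eq:line}) is orthogonal to $c$ when
\[
c_2+\pi q(c_1,a)-\tfrac12\pi^2c_0\,q(a,a)=0.
\]
If $[\xi]\neq0$, take $\pi=p$. After division by $p$, the two equations reduce to independent affine linear equations. If $[\xi]=0$, take $\pi=\sqrt p$, and divide the equation for $v$ by $\pi$ and that for $\xi$ by $p$. The coefficient $c_0$ of $\xi$ is a unit, so they reduce to $q([v],a)=0$ and $q(a,a)=\text{const}$. These have a nonzero solution in a hyperbolic plane inside $[v]^\perp$, and their differentials are independent there.

In both cases Hensel's lemma gives a solution, and \ref{periods} gives a formal deformation. A multiple of $\xi$ extends to it by \ref{padic}(a), so it is projective. If $\pi=p$, then $\xi$ extends by (\ref{eq:extend}).
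\end{proof}

\subsection{Parallel Transport}
We first recall the situation over $\IC$.

For $n\ge2$ we have $\rH^2(\Sigma^{[n]},\IZ(1))=\rH^2(\Sigma,\IZ(1))\oplus\IZ\delta$, where $2\delta$ is the exceptional divisor and $\delta/N$ generates the discriminant group. Markman proved that the monodromy group consists of the orientation preserving isometries which act on the discriminant group by $\pm1$ \cite[Lem.~9.2]{Markman}. So a manifold $Z$ of $\HKn$-type has a well defined subset
\[
\Theta(Z)=\{\pm\gamma(\delta)\}\subset\rH^2(Z,\mu_N),
\]
where $\gamma$ is any parallel transport operator from any $\Sigma^{[n]}$ to $Z$. For $n=1$ we put $\Theta(Z)=\{0\}$.

\begin{theorem}[Verbitsky, Markman]\label{complex}
Let $Z,Z'$ be projective manifolds of $\HKn$-type, and let $\phi:\rH^2(Z,\IZ(1))\sto\rH^2(Z',\IZ(1))$ be a Hodge isometry taking an ample class to an ample class. If $\phi(\Theta(Z))=\Theta(Z')$, then $\phi$ is induced by an isomorphism. This condition is automatic when $n-1$ is $0$, $1$ or a prime power.
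\end{theorem}
\begin{proof}
For $n=1$ this is the classical Torelli theorem. Let $n\ge2$. The hypotheses imply that $\phi$ preserves orientations. Its composite with a parallel transport operator from $Z'$ to $Z$ is thus a monodromy operator. So $\phi$ is a parallel transport operator, and the Torelli theorem \cite[Thm~1.3]{Markman} says that it is induced by an isomorphism. Finally, an isometry of $\rH^2(Z,\IZ(1))$ acts on the discriminant group by some $m$ with $m^2\equiv1\bmod4(n-1)$. If $n-1$ is $1$ or a prime power, this forces $m\equiv\pm1\bmod N$.
\end{proof}

\begin{definition}
Let $Z$ be a smooth projective variety over an algebraically closed field of characteristic zero, with a model $Z_0$ over a countable algebraically closed subfield $\kappa$. A subset $\Theta\subset\rH^2_\et(Z,\mu_N)$ is a \textit{Markman pair} if, for every embedding $\kappa\to\IC$, the manifold $Z_0(\IC)$ is of $\HKn$-type and $\Theta=\Theta(Z_0(\IC))$.
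\end{definition}

Enlarging $\kappa$ does not change the condition, so the model is irrelevant. There is at most one Markman pair.

\begin{lemma}\label{char0}
\begin{enumerate}
\item Let $f:\sX\to S$ be smooth and projective, with $S$ a connected noetherian $\IQ$-scheme and $\mathrm{R}^2f_*\mu_N$ constant. A set of sections of this sheaf which is a Markman pair at one geometric point is one at all of them.
\item A variety as in Definition~\ref{def}\textup{(a)} has a Markman pair.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By descending the family and the trivialization, we may assume that $S$ is of finite type over $\IQ$. The group $\mathrm{Aut}(\IC)$ permutes the components of $S_\IC$ transitively. So each component contains a complex point $s$ at which $\sX_s$ is of $\HKn$-type and our set equals $\Theta(\sX_s)$. By parallel transport the same holds at all complex points, which is the claim.

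(b) A birational map between irreducible symplectic varieties is an isomorphism in codimension one, and over $\IC$ it induces a parallel transport operator \cite[Thm~3.1]{Markman}. On a member of the family which is birational to $\Sigma^{[n]}$, the transforms of the line bundles $\pm\delta$ thus give a Markman pair. Apply (a) to a connected finite \'etale cover of the base which trivializes $\mathrm{R}^2f_*\mu_N$.
\end{proof}

For related results in characteristic zero, see \cite{Bindt}. Now let $(X,\xi)$ be a primitively polarized variety of $\HKn$-type in characteristic $p$. The universal deformation over $R_\xi$ is projective, and its sheaf $\mathrm{R}^2f_*\mu_N$ is constant with value $\rH^2_\et(X,\mu_N)$. By \ref{domain}(a), $\Spec R_\xi[1/p]$ is nonempty and connected. We call $\Theta\subset\rH^2_\et(X,\mu_N)$ a \textit{Markman pair of $(X,\xi)$} if it is a Markman pair at one, hence every, geometric point of $\Spec R_\xi[1/p]$. This notion is insensitive to enlarging the algebraically closed ground field.

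\begin{proposition}\label{transport}
In a primitively polarized $\HKn$-space $(f:\sX\to S,\bxi)$ over a connected $W$-scheme, transport along \'etale paths takes Markman pairs to Markman pairs.
\end{proposition}
\begin{proof}
The subsets of the stalks of $\mathrm{R}^2f_*\mu_N$ form a finite \'etale $S$-scheme. It suffices to show that the Markman pairs form an open and closed part of it, and this is an \'etale local question on $S$. So we may assume that $\sX$ is embedded in a projective space by the complete linear system of $m\bxi$, where $p\nmid m$ and $m\bxi$ has no higher cohomology on the fibers. We may also assume that the classifying map factors through a scheme $U$, \'etale over the Hilbert scheme over $\IZ_{(p)}$, on which the universal family is smooth and $\mathrm{R}^2f_*\mu_N$ is constant.

Let $s$ be a geometric point of $S$ of characteristic $p$. Obstructions to extending line bundles are additive and extensions are unique, so $R_{m\bxi_s}=R_{\bxi_s}$. Sections of $m\bxi_s$ lift to all deformations. So the completed local ring of $U\otimes W(k(s))$ at $s$ is a power series ring over $R_{\bxi_s}$. This is a domain of characteristic zero, faithfully flat over the local ring of $U$ at the image of $s$. Hence $U$ is integral near that image, with generic point of characteristic zero.

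After shrinking $U$ and $S$ around a given point, of either characteristic, we may therefore assume that $U_\IQ$ is connected. By \ref{char0}(a) and the description of the local rings, a set of sections is then a Markman pair at a geometric point $s$ of $S$ exactly when it is one over $U_\IQ$. The latter condition does not involve $s$.
\end{proof}

\section{Kuga--Satake Varieties and Period Morphisms}

In this section $k$ is countable, and we fix an identification $\bar K=\IC$. Any finite collection of complex varieties and morphisms is then defined over some $K$. We enlarge $K$ freely.

\subsection{Tensors on Small Discs}
By a \textit{tensor} we mean an element of a space built from cohomology by tensor products, duals and Tate twists. Let $Y$ be smooth and proper over $\sO_K$, and let $\alpha$ be a tensor on $\rH^*_\et(Y_{\bar K},\IQ_\ell)$ fixed by an open subgroup of $\Gal_K$. Its \textit{specialization} $\spe(\alpha)$ is the corresponding tensor on $\rH^*_\et(Y_k,\IQ_\ell)$ if $\ell\ne p$. If $\ell=p$, it is the Frobenius invariant tensor $D_\cris(\alpha)$ on $\rH^*_\cris(Y_k/W)[1/p]$.

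We use the relative de Rham comparison theorem \cite[Thm~8.8]{Scholze} in the following form. Let $f$ be a smooth projective family over a smooth $K$-variety. Then a global tensor $\alpha$ on $\mathrm{R}^*f_*\IQ_p$ determines a horizontal rigid analytic tensor on relative de Rham cohomology, whose value at each closed point $y$ is $D_\dR(\alpha_y)$.

\begin{lemma}\label{disc}
Let $f$ be a smooth projective family over an $\sO_K$-scheme $\sZ$ of finite type. Let $S$ be a smooth $K$-variety, $h:S\to\sZ_K$ a morphism, and $s\in S(K)$ a point with $h(s)\in\sZ(\sO_K)$. Then $s$ has a closed polydisc neighborhood $B$ with the following properties.
\begin{enumerate}
\item For $y\in B(\bar K)$, the point $h(y)$ is integral and has the same reduction as $h(s)$.
\item The isomorphisms \textup{\ref{padic}(a)} at these points come from a horizontal trivialization of relative de Rham cohomology over $B$.
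\item For every prime $\ell$ and every global tensor $\alpha$ on $h^*\mathrm{R}^*f_*\IQ_\ell$, the tensor $\spe(\alpha_y)$ is independent of $y\in B(\bar K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an affine chart of $\sZ$ containing the $\sO_K$-point $h(s)$. Near $s$, its coordinates are convergent power series in local parameters $z$, with integral constant terms. After rescaling $z$, all other coefficients lie in $p\sO_K$ and tend to zero. We obtain a morphism $\Spec\sO_K\langle z\rangle\to\sZ$ which is constant modulo $p$. This gives (a). It also gives (b), because de Rham cohomology over $\sO_K\langle z\rangle$, with its connection, is the crystalline cohomology of the reduction modulo $p$.

For $\ell\ne p$, the sheaves $\mathrm{R}^*f_*\IZ_\ell$ are constant modulo $p$, hence constant over the $p$-adically complete ring $\sO_K\langle z\rangle$. So $\alpha$ is constant on the connected scheme $\Spec K\langle z\rangle$. For $\ell=p$, the horizontal tensor attached to $\alpha$ is constant in the trivialization (b), and its value at $y$ is $\spe(\alpha_y)\otimes1$ by \ref{padic}(b).
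\end{proof}

\subsection{Special Endomorphisms}
We only need the classical construction over $\IC$; see \cite{Deligne2} and \cite[\S1, \S3]{MP2}.

\subsubsection{}\label{clifford}
Let $L$ be an integral lattice of signature $(r,2)$ with $r\ge3$. Let $C$ be its Clifford algebra, in which $v^2=(v,v)$. Let $\Omega$ be a component of the space of polarized Hodge structures of weight zero on $L$ with $h^{1,-1}=1$ and $h^{0,0}=r$. Each point of $\Omega$ makes $C_\IR/C$ an abelian variety, on which $C$ acts by right multiplication. Left multiplication embeds $L$ as a primitive Hodge substructure of $\End(\rH_1)$. There is a polarization, independent of the point, which is invariant under $\Spin(L_\IQ)$ and for which the elements of $L$ are self-adjoint.

The group $\Gamma=\Spin(L_\IQ)\cap(1+4C)$ embeds in $\mathrm{O}(L)$ with finite index. The quotient $M=\Gamma\backslash\Omega$ is a smooth quasi-projective variety. It carries a polarized abelian scheme $A$ with level $4$ structure, and a local system $\bL\subset\End(\rH_1(A))$ with fiber $L$. Let $\shA$ be Mumford's fine moduli scheme over $W$ of polarized abelian schemes of this dimension and degree, with level $4$ structure. The morphism $M\to\shA_\IC$ is finite (cf.\ \cite[Prop.~1.15]{Deligne1}).

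Choose $K$ over which all this is defined. We may also suppose that, at some point of $M(K)$, a nonzero $e\in L$ is a $K$-endomorphism of the fiber of $A$. The Galois group then fixes $e$ and normalizes the geometric fundamental group. So it preserves the span $L\otimes\IQ_\ell$ of $\Gamma e$. Therefore $\bL_\ell=\bL\otimes\IQ_\ell$ is a subsheaf of $\End(\rH_1(A,\IQ_\ell))$ over $K$, for every prime $\ell$. The projector onto $\bL_\ell$ which is orthogonal for the trace form is a global tensor.

\begin{definition}
Let $x\in M(\bar K)$ be a point at which $A_x$ has good reduction $\bar A_x$. The space $V_x\subset\End(\bar A_x)_\IQ$ of \textit{special endomorphisms} consists of the elements whose $2$-adic realization lies in $\bL_{2,x}$ and whose crystalline realization lies in $D_\cris(\bL_{p,x})$.
\end{definition}

The map $V_x\otimes\IQ_2\to\bL_{2,x}$ is injective. The Rosati involution fixes $V_x$ pointwise, so the form $(v,v)=v\circ v$ is rational and positive definite on $V_x$.

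The next proposition takes the place of the Tate theorem for special endomorphisms \cite[\S6]{MP1}.

\begin{proposition}\label{full}
If $\bar A_x$ is supersingular and $V_x\ne0$, then $\dim V_x=\operatorname{rank}L$.
\end{proposition}
\begin{proof}
We may assume that $x\in M(K)$ and that $A_x$ extends to an abelian scheme over $\sO_K$, which we denote by the same symbol. Lift $x$ to $\tilde x\in\Omega$, and put $U=V_x\otimes\IQ_2\subset L\otimes\IQ_2$. Take $u,w\in L$ with $(u,u)=(u,w)=0$. The products $uw\in C$ of such pairs span the simple Lie algebra of $\Spin(L_\IQ)$, since their span is nonzero and stable under conjugation. As $L\otimes\IQ_2$ is irreducible under this Lie algebra, it suffices to show that $uw$ preserves $U$.

Put $g_j=\exp(2^{-j}uw)=1+2^{-j}uw\in\Spin(L_\IQ)$, and let $x_j\in M(\bar K)$ be the image of $g_j\tilde x$. Left multiplication by $g_j$ is a $2$-power quasi-isogeny $A_x\to A_{x_j}$ which respects the polarizations and $\bL\otimes\IQ$. The $2$-power torsion of $A_x$ is constant over $\sO_K$, so the image $a_j$ of $x_j$ in $\shA$ lies in $\shA(\sO_K)$.

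\smallskip\noindent\textbf{Step 1:} \textit{For each $m$, the $a_j$ take finitely many values in $\shA(\sO_K/p^m)$.}
Let $J$ be the $\IQ$-group of elements $\gamma$ of $\End(\bar A_x)_\IQ$ with $\gamma^\dagger\gamma=1$, where $\dagger$ is the Rosati involution. A supersingular abelian variety is isogenous to a power of any supersingular elliptic curve \cite[Thm~4.2]{Oort}. So $J(\IQ_2)$ is the full symplectic group of $\rH_1(A_x,\IQ_2)$, and it contains the $g_j$.

By Drinfeld's rigidity lemma \cite[Lem.~1.1.3]{Katz}, the ring $O=\End(A_x\otimes\sO_K/p^m)$ is an order in $\End(\bar A_x)_\IQ$. The finiteness of class numbers \cite[Thm~5.1]{Borel1} shows that $\Delta=J(\IQ)\cap O[1/2]^\times$ has finitely many orbits on the quotient of $J(\IQ_2)$ by a compact open subgroup. Hence the lattices $g_j^{-1}\rH_1(A_x,\IZ_2)$, which define the $A_{x_j}$, lie in finitely many $\Delta$-orbits. Lattices in one orbit define isomorphic polarized abelian schemes over $\sO_K/p^m$, and each of these has finitely many level structures.

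\smallskip\noindent\textbf{Step 2:} \textit{Infinitely many of the lattices $\Lambda_j=g_jU\cap(L\otimes\IZ_2)$ are isometric to one another.}
By Step 1, a subsequence of the $a_j$ converges in $\shA(\sO_K)$. The morphism $M\to\shA_K$ is finite. So, by continuity of roots, a further subsequence of the $x_j$ converges to a point of $M(\bar K)$ above the limit. Apply \ref{disc} at that point, over a larger field, to the projectors onto $\bL_2$ and $\bL_p$. For all large $j$ in the subsequence, we get the same reduction $\bar A_{x_j}$, the same subspaces $\bL_{2,x_j}$ and $D_\cris(\bL_{p,x_j})$, and hence the same $V_{x_j}$. On the other hand, the quasi-isogeny $g_j$ carries $V_x$ onto $V_{x_j}$, so
\[
\Lambda_j=(V_{x_j}\otimes\IQ_2)\cap\End(\rH_1(\bar A_{x_j},\IZ_2)).
\]

\smallskip\noindent\textbf{Step 3:}
Let $\nu$ span $\bigwedge^eU$, where $e=\dim U$. Then $(\nu,\nu)\neq0$, because $V_x$ is definite. Choose $c_j\in\IQ_2$ so that $c_jg_j\nu$ is primitive in $\bigwedge^e(L\otimes\IZ_2)$. The discriminant of $\Lambda_j$ is $c_j^2(\nu,\nu)$. By Step 2, $g_j\nu$ is therefore bounded along a subsequence. But $g_j\nu=\exp(2^{-j}uw)\nu$ is a polynomial in $2^{-j}$, and $|2^{-j}|_2\to\infty$. So the polynomial is constant. Thus $uw$ annihilates $\nu$, and so it preserves $U$.
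\end{proof}

\subsection{Period Morphisms}
Let $X$ be supersingular of $\HKn$-type and let $Y$ be a lifting of $(X,\xi)$. Primitivity plays no role here. We replace $\xi$ by a multiple which extends to $Y$, is very ample, and has no higher cohomology.

\subsubsection{}\label{setup}
Let $P$ be the primitive part of $\rH^2(Y(\IC),\IZ(1))$ modulo torsion, with the form $(\alpha,\beta)=-\alpha\beta\xi^{2n-2}$. It has signature $(b-3,2)$. Let $L_0$ be $\IZ$ or $\IZ^2$, with the standard positive form and trivial Hodge structure, chosen so that $L=P\oplus L_0$ has even rank. We apply \ref{clifford} to $L$. (Enlarged lattices are used for other purposes in \cite{Andre} and \cite{MP2}.)

The variety $Y_K$ is symplectic and has the Hodge numbers of $X$. So its deformations are unobstructed, and $\xi$ extends along a smooth hypersurface with tangent space $\xi^\perp\subset\rH^1(\Omega^1)$. Hence the Hilbert point $s$ of $Y_K$ has a smooth connected neighborhood $S$, and the period map of the primitive cohomology $\bP$ is a submersion at $s$. Replace $S$ by a pointed, geometrically connected, finite \'etale cover on which the monodromy lies in $\Gamma$. By Borel's theorem \cite{Borel2} we get an algebraic morphism $h:S\to M$ and an isometry of variations of Hodge structure
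\[
i:\bP\sto L_0^\perp\subset h^*\bL .
\]
The elements of $L_0$, and right multiplications by elements of $C$, are endomorphisms of $h^*A$. We take $K$ so large that $s$, $h$ and these endomorphisms are defined over $K$. Put $x=h(s)$.

\begin{lemma}\label{reduction}
After enlarging $K$, every $i_\ell=i\otimes\IQ_\ell$ is a morphism of sheaves on the $K$-variety $S$, and $A_x$ has good supersingular reduction.
\end{lemma}
\begin{proof}
We follow Deligne's monodromy argument \cite[\S6]{Deligne2}. The period map of $\bP$ is dominant, so its monodromy group has finite index in $\mathrm{O}(P)$ and acts absolutely irreducibly. Hence $\pm i_\ell$ are the only isometries $\bP\otimes\IQ_\ell\to L_0^\perp\otimes\IQ_\ell$ over $S_{\bar K}$. So all the $i_\ell$ are defined over the quadratic extension of $K$.

Since $L$ has even rank, $C_\IQ$ is central simple. So the algebra $\End(\rH_1(A_x,\IQ))$ is generated by $i(P)$, $L_0$ and the right multiplications. The group $\Gal_K$ acts trivially on $P\otimes\IQ_2$, as $Y$ is smooth and proper. It therefore acts on $\rH_1(A_x,\IQ_2)$ by scalars, which are $\pm1$ because of the polarization. After another quadratic extension, $A_x$ has good reduction by the criterion of N\'eron, Ogg and Shafarevich. The same generators show that the isocrystal $\End(\rH^1_\cris(\bar A_x/W)[1/p])$ has only the slope $0$. So $\bar A_x$ is supersingular.
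\end{proof}

As $L_0\subset V_x$, \ref{full} applies. Thus the orthogonal complement $V$ of $L_0$ in $V_x$ has dimension $b-1$. Let $\NS(X)^0_\IQ$ be the primitive part of $\NS(X)_\IQ$, with the form $-\alpha\beta\xi^{2n-2}$.

\begin{theorem}\label{KS}
If $Y$ is special, there is an isometry $j:\NS(X)^0_\IQ\sto V$ whose realization is $\spe(i_{\ell,s})$ for every prime $\ell$, including $p$. In particular $\NS(X)$ has rank $b$.
\end{theorem}
\begin{proof}
Apply \ref{disc} to the map from $S$ to the product of the Hilbert scheme of smooth subschemes with $\shA$. We get a polydisc $B$ around $s$. For $y\in B(K)$, the fibers $Y_y$ and $A_{h(y)}$ reduce to $X$ and $\bar A_x$, and $\iota_\ell=\spe(i_{\ell,y})$ does not depend on $y$. Call $v\in V$ \textit{algebraic} if there is $\zeta\in\NS(X)^0_\IQ$ such that $\iota_\ell(\zeta)$ is the realization of $v$ for all $\ell$. Such $v$ form a subspace. It suffices to show that this is all of $V$, because $\iota_2$ is an isometric embedding and $\dim\NS(X)^0_\IQ\le b-1$.

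By dimensions, $\iota_2$ has image $V\otimes\IQ_2$, and $\iota_p$ identifies the primitive part of $H[1/p]$ with $V\otimes K_0$. Taking Frobenius invariants identifies the primitive part of $T[1/p]$ with $V\otimes\IQ_p$. Let $Q\subset\mathbb{P}(V\otimes K)$ be the quadric of isotropic lines. By \ref{disc}(b), the map $B(K)\to Q(K)$ sending $y$ to the period of $Y_y$ is analytic, with derivative given by the Gauss--Manin connection. So it is a submersion at $s$, and its image contains a neighborhood of the period of $Y$.

As $Y$ is special, its period is orthogonal to a nonzero $v_0\in V\otimes\IQ_p$. It is not spanned by $v_0$: by weak admissibility, a line of slope $1$ in $H[1/p]$ cannot lie in $\Fil^2$. Hence the hyperplane $v_0^\perp$ meets $Q$ transversally at the period of $Y$. By the implicit function theorem, every $v\in V$ close enough to $v_0$ is orthogonal to the period of $Y_y$ for some $y\in B(K)$.

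For such $v$ and $y$, the class $v$ lies in $\Fil^1\rH^2_\dR(Y_y)$. Since $\iota_p=D_\cris(i_{p,y})$ respects the filtrations at $y$, the endomorphism $v$ preserves the Hodge filtration of $A_{h(y)}$. By \ref{padic}(a) it lifts to $\tilde v\in\End(A_{h(y)})_\IQ$. The Betti realization of $\tilde v$ lies in $i(\bP_y)\otimes\IQ$, as one checks after tensoring with $\IQ_2$. It is a Hodge class, so by the Lefschetz $(1,1)$ theorem it comes from a primitive $\IQ$-divisor on $Y_{y,\bar K}$. The specialization of this divisor to $X$ shows that $v$ is algebraic. The elements of $V$ close to $v_0$ span $V$, so we are done.
\end{proof}

\begin{proposition}\label{hodge}
Let $Y,Y'$ be special liftings of supersingular $(X,\xi)$ and $(X',\xi')$. Let $\psi:\NS(X)_\IQ\sto\NS(X')_\IQ$ preserve top intersection numbers and take $\xi$ to $\xi'$. Suppose that $\psi\otimes K$ takes the period of $Y$ to that of $Y'$. Then there is an isomorphism of Hodge structures
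\[
\psi_B:\rH^2(Y(\IC),\IQ(1))\sto\rH^2(Y'(\IC),\IQ(1))
\]
such that, for every prime $\ell$, the map $\psi_B\otimes\IQ_\ell$ is fixed by an open subgroup of $\Gal_K$ and specializes to the linear extension of $\psi$.
\end{proposition}
\begin{proof}
Apply the above to $Y$ and $Y'$, with the same multiple of $\xi$ and $\xi'$. Write $A,A'$ for the two abelian schemes over $\sO_K$. Their special fibers $\bar A,\bar A'$ are supersingular of the same dimension. So they are isogenous, and their endomorphism algebras are central simple over $\IQ$. Through $j$ and $j'\psi$, the Clifford algebra of $\NS(X)^0_\IQ\oplus L_{0,\IQ}$ acts on both up to isogeny. It is simple, so the Skolem--Noether theorem gives a quasi-isogeny $g:\bar A\to\bar A'$ with
\begin{equation}\label{eq:conj}
g\,j(\zeta)\,g^{-1}=j'(\psi\zeta)\qquad\text{for all }\zeta\in\NS(X)^0_\IQ.
\end{equation}

Let $\omega\in V\otimes K$ span the period of $Y$, and let $D=\Fil^{-1}D\supset\Fil^0D\supset0$ be the first de Rham homology of $A_K$. Then $\omega\in\Fil^1\End(D)$, so $\omega D\subseteq\Fil^0D\subseteq\ker\omega$. Some $\rho\in V\otimes K$ satisfies $\omega\rho+\rho\omega=1$, so $\ker\omega\subseteq\omega D$. Thus $\Fil^0D=\omega D$, and likewise for $A'$. By (\ref{eq:conj}) and the hypothesis on periods, $g$ respects the Hodge filtrations. It lifts to a quasi-isogeny $\tilde g:A\to A'$ by \ref{padic}(a).

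On Betti homology, conjugation by $\tilde g$ takes $i(P_\IQ)$ to $i'(P'_\IQ)$, because it does so after tensoring with $\IQ_2$. This defines $\psi_B$ on primitive cohomology, and we put $\psi_B(\xi)=\xi'$. The statement on specializations follows from (\ref{eq:conj}) and \ref{KS}.
\end{proof}

\section{Proofs of Theorems}

Any finite collection of projective schemes over finite extensions of $W$ is defined over finite extensions of $W(k_1)$, for a countable algebraically closed $k_1\subseteq k$. Passing from $k_1$ to $k$ does not change $\NS$, $T$, \'etale cohomology or Markman pairs, and it changes $H$ by extension of scalars. So in proving \ref{rank} and Theorem~\ref{refined} we may assume that $k$ is countable and $\bar K=\IC$.

\subsection{The N\'eron--Severi Lattice}
Let $X$ be supersingular of $\HKn$-type.

\begin{proposition}\label{rank}
The maps $\NS(X)\otimes\IZ_\ell\to\rH^2_\et(X,\IZ_\ell(1))$, for $\ell\ne p$, and $\NS(X)\otimes\IZ_p\to T$ are isomorphisms.
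\end{proposition}
\begin{proof}
By \ref{special} and \ref{KS}, all the modules have rank $b$. By \ref{basic}(c) they are free, and the maps are injective modulo $\ell$ and $p$ respectively.
\end{proof}

\begin{corollary}\label{theta}
There is a unique subset $\Theta_X$ of $\NS(X)/N=\rH^2_\et(X,\mu_N)$ which is a Markman pair of $(X,\xi)$ for every primitive polarization $\xi$.
\end{corollary}
\begin{proof}
By Definition~\ref{def}(b) and \ref{char0}(b), some $(X,\xi_0)$ has a Markman pair $\Theta_X$. Let $\xi$ be another primitive polarization. By \ref{rank} and \ref{special}(a), there is $\eta\in\NS(X)$ with $[\eta]\notin k[\xi_0]+k[\xi]$. For large $m$, the class $\eta+p^m\xi$ is a positive multiple of a primitive polarization $\zeta$, and $[\zeta]\notin k[\xi_0]+k[\xi]$. By \ref{domain}(b), $\Spec R_\zeta$ meets both $\Spec R_{\xi_0}$ and $\Spec R_\xi$ in characteristic zero. So $\Theta_X$ is a Markman pair of $(X,\zeta)$, and hence of $(X,\xi)$.
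\end{proof}

\subsection{Integrality at $p$}
Here it matters that the liftings are unramified.

\begin{lemma}\label{integral}
Let $Y,Y'$ be liftings over $W$ of supersingular $X,X'$. Let $\phi:\rH^2_\et(Y_{\bar K},\IQ_p)\to\rH^2_\et(Y'_{\bar K},\IQ_p)$ be $\Gal_{K_0}$-equivariant, and suppose $D_\cris(\phi)$ maps $H$ into $H'$. Then $\phi$ maps $\rH^2_\et(Y_{\bar K},\IZ_p)$ into $\rH^2_\et(Y'_{\bar K},\IZ_p)$.
\end{lemma}
\begin{proof}
Suppose not, and let $m\ge1$ be minimal such that $p^m\phi$ is integral. Apply \ref{padic}(c) with $E=u-p$, and choose bases of $\fM$ and $\fM'$. Let $\Phi,\Phi'$ be the matrices of Frobenius and $G$ the matrix of $p^m\phi$. Then $G\Phi=\Phi'\varphi(G)$, and $\Phi\Psi=E^2$ for some integral matrix $\Psi$.

Now reduce all matrices modulo $p$. The hypothesis on $D_\cris(\phi)$ gives $G=uG_1$ over $k[\![u]\!]$. Hence
\[
G_1=\Phi'\,\varphi(G_1)\,u^{p-3}\Psi .
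\]
By iteration, $G_1$ is divisible on the left by $\Phi'\varphi(\Phi')\cdots\varphi^r(\Phi')$ for every $r$. These products tend to zero $u$-adically, because Frobenius is nilpotent on $H'/p$. So $G_1=0$. Thus the original $G$ is divisible by $p$, and $p^{m-1}\phi$ is integral by full faithfulness. This contradicts the choice of $m$.
\end{proof}

\subsection{Crystalline Torelli}
We use the theorem of Matsusaka and Mumford \cite[Thm~2]{MM} in the following form. Consider two smooth projective schemes over a discrete valuation ring, with relatively ample line bundles and non-ruled special fibers. Then every isomorphism of the polarized generic fibers extends to an isomorphism of the two schemes.

\subsubsection{Proof of Theorem~\ref{refined}.}\label{proof}
The conditions are necessary, since $H$ and $\Theta_X$ are intrinsic to $X$. Conversely, assume (i). By \ref{rank}, $\psi_\cris$ is the restriction of $\psi\otimes K_0$. So it commutes with $F$, and it respects the Hodge filtrations modulo $p$ by (\ref{eq:mazur}). It preserves $q$ up to a scalar by \ref{fujiki}.

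Take an ample class $\xi_1$ with $\psi(\xi_1)$ ample, and $\eta\in\NS(X)$ with $[\eta]\neq0$. For large $m$, the class $\eta+p^m\xi_1$ is a positive multiple of a primitive polarization $\xi$ such that $[\xi]\ne0$ and $\xi'=\psi(\xi)$ is a primitive polarization. By \ref{special}(b), $(X,\xi)$ has a special lifting $Y$ over $W$ to which $\xi$ extends. Apply \ref{periods} to the image of $\Fil^2\rH^2_\dR(Y/W)$ under $\psi_\cris$. We get a formal deformation $Y'$ of $X'$ over $W$, to which $\xi'$ extends by (\ref{eq:extend}). It is a special lifting of $(X',\xi')$. By \ref{theta}, the manifolds $Y(\IC)$ and $Y'(\IC)$ are of $\HKn$-type, with $\Theta(Y(\IC))=\Theta_X$ and $\Theta(Y'(\IC))=\Theta_{X'}$.

Let $\psi_B$ be the isomorphism given by \ref{hodge}. It and its inverse are integral at each $\ell\ne p$ by \ref{rank}. Over $B_\cris$, the map $\psi_B\otimes\IQ_p$ becomes $\psi_\cris\otimes1$, so it commutes with all of $\Gal_{K_0}$. By \ref{integral}, it and its inverse are integral at $p$. Thus $\psi_B$ is an isomorphism of integral Hodge structures. Its $2$-adic realization shows that it preserves top intersection numbers and takes $\xi$ to $\xi'$. So it is an isometry by \ref{fujiki}.

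Modulo $N$, the maps $\psi_B$ and $\psi$ agree. Suppose that $\psi(\Theta_X)=\Theta_{X'}$, or that $n-1$ is $0$, $1$ or a prime power. By \ref{complex}, $\psi_B$ is then induced by an isomorphism $Y'_\IC\sto Y_\IC$. This isomorphism is defined over some $K$ and matches the polarizations. The special fibers have trivial canonical bundle, so they are not ruled, and the isomorphism extends over $\sO_K$. Its special fiber $f:X'\sto X$ acts as $\psi\otimes\IQ_2$ on $2$-adic cohomology. Hence $f^*=\psi$. \qed

\subsubsection{Proof of Theorem~\ref{main}.}
If $\psi=f^*$, then (i) is clear. For (ii), take the family $X\to\Spec k$ with any primitive polarization and the trivial path, and use $f$ to identify the fiber at the endpoint with $X'$.

Conversely, assume (i). If $n-1$ is $0$, $1$ or a prime power, \ref{proof} has already produced $f$. In general, assume (ii) as well. By \ref{theta}, $\Theta_X$ and $\Theta_{X'}$ are the Markman pairs of the polarized fibers at the two ends of the path. By \ref{transport}, $\psi_\et$ takes $\Theta_X$ to $\Theta_{X'}$. Hence so does $\psi$, and Theorem~\ref{refined} applies. \qed

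\begin{thebibliography}{99}

\bibitem{Andre} Y.~Andr\'e, \textit{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. 305 (1996), 205--248.

\bibitem{BO1} P.~Berthelot and A.~Ogus, \textit{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem{BO2} P.~Berthelot and A.~Ogus, \textit{F-isocrystals and de Rham cohomology I}, Invent. Math. 72 (1983), 159--199.

\bibitem{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \textit{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018), 219--397.

\bibitem{Bindt} W.~Bindt, \textit{Hyperk\"ahler varieties and their relation to Shimura stacks}, thesis, University of Amsterdam, 2021.

\bibitem{Borel1} A.~Borel, \textit{Some finiteness properties of adele groups over number fields}, Publ. Math. IH\'ES 16 (1963), 5--30.

\bibitem{Borel2} A.~Borel, \textit{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972), 543--560.

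\bibitem{BL} D.~Bragg and M.~Lieblich, \textit{Twistor spaces for supersingular K3 surfaces}, arXiv:1804.07282.

\bibitem{Chai} C.-L.~Chai, \textit{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. 121 (1995), 439--479.

\bibitem{Charles} F.~Charles, \textit{The Tate conjecture for K3 surfaces over finite fields}, Invent. Math. 194 (2013), 119--145.

\bibitem{Deligne1} P.~Deligne, \textit{Travaux de Shimura}, S\'eminaire Bourbaki, exp.~389, Lecture Notes in Math. 244 (1971), 123--165.

\bibitem{Deligne2} P.~Deligne, \textit{La conjecture de Weil pour les surfaces K3}, Invent. Math. 15 (1972), 206--226.

\bibitem{Deligne3} P.~Deligne, \textit{Rel\`evement des surfaces K3 en caract\'eristique nulle}, Lecture Notes in Math. 868 (1981), 58--79.

\bibitem{FHL} L.~Fu, X.~Huang and Z.~Li, \textit{Supersingular Tate conjecture for irreducible symplectic varieties of known types: I}, arXiv:2609.38801.

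\bibitem{IIK} K.~Ito, T.~Ito and T.~Koshikawa, \textit{CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, Forum Math. Sigma 9 (2021), e29.

\bibitem{Katz} N.~Katz, \textit{Serre--Tate local moduli}, Lecture Notes in Math. 868 (1981), 138--202.

\bibitem{Kisin1} M.~Kisin, \textit{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010), 967--1012.

\bibitem{Kisin2} M.~Kisin, \textit{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. 30 (2017), 819--914.

\bibitem{LMS} M.~Lieblich, D.~Maulik and A.~Snowden, \textit{Finiteness of K3 surfaces and the Tate conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 285--308.

\bibitem{MP1} K.~Madapusi Pera, \textit{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015), 625--668.

\bibitem{MP2} K.~Madapusi Pera, \textit{Integral canonical models for spin Shimura varieties}, Compos. Math. 152 (2016), 769--824.

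\bibitem{Markman} E.~Markman, \textit{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8 (2011), 257--322.

\bibitem{MM} T.~Matsusaka and D.~Mumford, \textit{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964), 668--684.

\bibitem{Ogus1} A.~Ogus, \textit{Supersingular K3 crystals}, Ast\'erisque 64 (1979), 3--86.

\bibitem{Ogus2} A.~Ogus, \textit{A crystalline Torelli theorem for supersingular K3 surfaces}, in: Arithmetic and geometry II, Progr. Math. 36 (1983), 361--394.

\bibitem{Oort} F.~Oort, \textit{Subvarieties of moduli spaces}, Invent. Math. 24 (1974), 95--119.

\bibitem{Scholze} P.~Scholze, \textit{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1; corrigendum, 4 (2016), e6.

\bibitem{Yang} Z.~Yang, \textit{On irreducible symplectic varieties of $\HKn$-type in positive characteristic}, arXiv:1911.05653.

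\end{thebibliography}
\end{document}
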